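\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title{Maximal affine surface area in bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every convex body $K\subset\R^d$ has a convex subset whose affine
surface area is as large as possible. B\'ar\'any proved that in the
plane there is only one such subset, and raised the question of
uniqueness in higher dimensions. We prove uniqueness, in every
dimension, when $K$ is a body of revolution or is invariant under
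$O(p)\times O(q)$ with $p+q=d$. We also show that on these classes the
maximal affine surface area satisfies a Brunn--Minkowski inequality.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Let $L\subset\R^d$ be a convex body, and write $\kappa$ for the Gauss
curvature of $\partial L$, which exists almost everywhere. The
{\sl affine surface area} of $L$ is
\[
\Om(L)=\int_{\partial L}\kappa^{1/(d+1)}.
\]
It vanishes on polytopes, so it is not monotone under inclusion. For a
convex body $K$ we set
\[
\Om^*(K)=\max\{\Om(L): L\subset K\mbox{ is a convex body}\},
\]
and we call a body attaining this maximum a {\sl maximizer} in $K$.

For $d=2$ the maximizer is unique, and it is the limit shape of the
convex lattice polygons in $K$, see \cite{B97}. Whether it is unique
for $d\ge3$ is a problem of B\'ar\'any \cite{B02}, who names it as one
of the obstacles to a limit shape theorem in higher dimensions. We
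solve this problem for two classes of bodies. From now on $d\ge3$, and
$\mathcal G$ is one of the following groups:
\begin{itemize}
\item[(R)] $O(d-1)$, acting on the first factor of $\R^{d-1}\times\R$;
\item[(B)] $O(p)\times O(q)$, acting on $\R^p\times\R^q$, where $p+q=d$
and $p,q\ge2$.
\end{itemize}
A set is {\sl invariant} if $\mathcal G$ maps it onto itself. In case
(R) the invariant convex bodies are all convex bodies of revolution
about the last axis, among them cones, cylinders and spherical caps.
Case (B) contains, for instance, the product of two balls. The groups
$O(d-1)\times O(1)$ are covered by (R).

\begin{theorem}\label{unique}
Every invariant convex body $K\subset\R^d$ contains exactly one convex
body of maximal affine surface area.
\end{theorem}

No smoothness is assumed here, and the competing subsets of $K$ need
not have any symmetry. The same method shows that $\Om^*$, raised to
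the power that makes it homogeneous of degree one, is concave.

\begin{theorem}\label{bm}
If the convex bodies $K_0,K_1$ are invariant under the same group
$\mathcal G$, and $\beta=\frac{d+1}{d(d-1)}$, then for $0\le\la\le1$
\[
\Om^*\big((1-\la)K_0+\la K_1\big)^{\beta}\ge
(1-\la)\,\Om^*(K_0)^{\beta}+\la\,\Om^*(K_1)^{\beta}.
\]
\end{theorem}

Both results come from Theorem~\ref{main} below. It says that, in
suitable coordinates on the invariant bodies, the tangent functional of
$\log\Om$ at a maximizer lies above $\log\Om$ everywhere. We do not
prove that $\log\Om$ is concave. What replaces concavity is a
monotonicity property of the first variation, which holds because no
convex subset of a maximizer has larger affine surface area.

\section{Preliminaries}\label{prelim}

We use the abbreviations
\[
\eps=\frac1{d+1},\qquad \g=\frac{d-1}{d+1}.
\]
The unit ball of $\R^k$ is $B^k$, its volume is $\omega_k$, and $|E|$
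is the Lebesgue measure of a set $E$. By Aleksandrov's theorem a
concave function has a second order Taylor expansion at almost every
point, and so does the boundary of a convex body. Second derivatives
under an integral sign are meant in this sense.

The following facts hold for all convex bodies, see \cite{Lu},
\cite{Hug} and \cite[Section 10.5]{Sch}. First, $\Om$ is upper
semicontinuous in the Hausdorff metric. Second,
$\Om(AL)=|\det A|^{\g}\,\Om(L)$ for every invertible affine map $A$ of
$\R^d$. The third is the affine isoperimetric inequality.

\begin{theorem}\label{affiso}\cite{Lu,Hug}
If $C\subset\R^k$, $k\ge2$, is a convex body of volume $\omega_kr^k$,
then
\[
\int_{\partial C}\kappa^{1/(k+1)}\le k\omega_k\,r^{k(k-1)/(k+1)},
\]
with equality if and only if $C$ is an ellipsoid.
\end{theorem}

Together with Blaschke's selection theorem these facts show that
maximizers exist. We will use the next observation twice.

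\begin{lemma}\label{average}
Let $L$ be a maximizer in $K$. Let $A$ be an affine map with
$AL\subset K$ and $\det A=1$, whose linear part has positive
eigenvalues. Then all these eigenvalues are equal to $1$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Since $K$ is convex, the map $\frac12({\rm id}+A)$ sends $L$ into $K$,
so its determinant is at most $1$. In terms of the eigenvalues $a_i$,
this determinant is $\prod\frac{1+a_i}2\ge\prod\sqrt{a_i}=1$, with
equality only if every $a_i$ is $1$.
\end{proof}

\section{Related problems}\label{related}

In the plane, $\Om^*(K)$ determines the logarithmic asymptotics both of
the number of convex lattice polygons in $K$ and of the probability
that $n$ random points of $K$ are in convex position. The maximizer is
the limit shape in both models \cite{B97,B99}. B\'ar\'any \cite{B99}
conjectured that $\Om^*(K)$ governs this probability in every
dimension, and two proofs have recently been proposed, see the account
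in \cite{IK}. The existence of a limit shape for lattice polytopes is
Question~1 in \cite{BBL}. The present paper deals with the variational
problem only.

The planar uniqueness proof in \cite{B97} rests on the concavity of
$\Om$ under Minkowski addition. This is lost for $d\ge3$, as $\Om$ is
then homogeneous of degree $d\g>1$. Affine area is still concave on
graphs over a fixed domain, a fact that underlies the work of Calabi
\cite{Cal} on the second variation and of Trudinger and Wang \cite{TW}
on the affine Plateau problem. But two maximizers have no evident
reason to be made of graphs over the same domain. The smooth critical
hypersurfaces of revolution, without an obstacle, were studied by
Krauter \cite{Kr}.

Sheng, Trudinger and Wang \cite{STW} investigated the regularity of
maximizers in $\R^3$. Schneider \cite{Sch2} proved that a body of
elliptic type is the only maximizer in itself. Estimates for
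$\Om^*(K)$ in terms of volume are given in \cite{GHSW}.

Our proof borrows three ideas. Following \cite{B97}, we compare two
curves at points with parallel tangents. We do so in logarithmic
coordinates, which is the usual device for Brunn--Minkowski
inequalities between unconditional bodies \cite{BL}. Finally, the fact
that symmetrization does not decrease $\Om$ goes back to Blaschke, and
to Hug \cite{Hug} for general convex bodies. We reprove it in the next
section, because we need the case of equality.

\section{Symmetrization}\label{symm}

Split $\R^d=\R^k\times\R^l$ with $k\ge2$, $l\ge1$, and write its points
as $(x,y)$. Given a convex body $L$, let $U$ be the interior of its
projection to $\R^l$. For $y\in U$ let $L_y=\{x:(x,y)\in L\}$, and
define $r(y)$ by $|L_y|=\omega_kr(y)^k$. The function $r$ is concave by
the Brunn--Minkowski inequality. The {\sl symmetral} $SL$ is the
closure of $\{(x,y):y\in U,\ |x|\le r(y)\}$.

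\begin{lemma}\label{slices}
With the above notation
\begin{equation}\label{rform}
\Om(L)\le\Om(SL)=k\omega_k\int_U r^{(k-1)(1-\eps)}\det(-D^2r)^{\eps}\,dy.
\end{equation}
Suppose that equality holds, that $\det(-D^2r)>0$ almost everywhere,
and that the distributional Hessian of $r$ is absolutely continuous on
$U$. Then $L$ is the image of $SL$ under a map
$(x,y)\mapsto(Qx+c(y),y)$, where $Q$ is symmetric and positive
definite, $\det Q=1$, and $c$ is affine.
\end{lemma}

\begin{proof}[{\bf Proof}]
The boundary points of $L$ lying over $\partial U$ contribute nothing
to $\Om(L)$, since at almost all of them the normal belongs to a fixed
great subsphere. Consider a point $(x,y)\in\partial L$ with $y\in U$ at
which $\partial L$ has a second order expansion, and let $u$ be the
outer unit normal of $L_y$ at $x$. Near this point $L$ is given by
$\langle x,u\rangle\le g(x',y)$, where $x'$ is the component of $x$
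orthogonal to $u$, and $g$ is concave.

The Gauss curvature of $L_y$ at $x$ is $\kappa_y=\det(-D^2_{x'}g)$. If
$\kappa_y>0$, let $\Sigma$ be the Schur complement of $-D^2_{x'}g$ in
$-D^2g$, a nonnegative quadratic form on $\R^l$. If $\kappa_y=0$, put
$\Sigma=0$. In both cases $\det(-D^2g)=\kappa_y\det\Sigma$, and the
coarea formula gives
\begin{equation}\label{coarea}
\Om(L)=\int_U\Big(\int_{\partial L_y}(\kappa_y\det\Sigma)^{\eps}\Big)dy.
\end{equation}
For the body $SL$ we have $\kappa_y=r^{1-k}$ and $\Sigma=-D^2r$, which
proves the formula for $\Om(SL)$.

Let $h(y,\cdot)$ be the support function of $L_y$. When $\kappa_y>0$,
the maximum of $g(\cdot,y+e)$ is attained within distance $O(|e|)$ of
$x'$. Hence, as $e\to0$,
\begin{equation}\label{hexp}
h(y+e,u)=h(y,u)+\langle\nabla_yg,e\rangle-\tfrac12\Sigma(e)+o(|e|^2).
\end{equation}

Now fix $y$ so that $r$ has a second order expansion at $y$, and
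$\partial L$ has one at almost every point of $\partial L_y$. Almost
every $y\in U$ will do. For $e\in\R^l$ and small $\de>0$ set
\[
M_\de=\tfrac12(L_{y+\de e}+L_{y-\de e})\subset L_y,\qquad
\bar r_\de=\tfrac12\big(r(y+\de e)+r(y-\de e)\big).
\]
Choose an interior point $o$ of $L_y$. For $x\in\partial L_y$ let
$\chi_\de(x)$ be the largest $\chi$ with $o+\chi(x-o)\in M_\de$. Then
$\chi_\de\to1$ uniformly, and
\[
|L_y|-|M_\de|=\frac1k\int_{\partial L_y}(1-\chi_\de^k)\langle x-o,u\rangle.
\]
Comparing the support functions of $L_y$ and $M_\de$ at $u$, we get
from (\ref{hexp}) that
$(1-\chi_\de)\langle x-o,u\rangle\ge\frac12\de^2\Sigma(e)-o(\de^2)$.
Further, $|M_\de|\ge\omega_k\bar r_\de^{\,k}$ by the Brunn--Minkowski
inequality. So Fatou's lemma yields
\begin{align}\label{sigma}
\int_{\partial L_y}\Sigma(e)
&\le\liminf_{\de\to0}\frac{2(|L_y|-|M_\de|)}{\de^2}\\
&\le\lim_{\de\to0}\frac{2(|L_y|-\omega_k\bar r_\de^{\,k})}{\de^2}
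=-k\omega_kr^{k-1}D^2r(e,e).\nonumber
\end{align}
Since $(k+1)\eps+l\eps=1$, H\"older's inequality and the concavity of
$\det^{1/l}$ give
\begin{align}\label{holder}
\int_{\partial L_y}(\kappa_y\det\Sigma)^\eps
&\le\Big(\int\kappa_y^{1/(k+1)}\Big)^{(k+1)\eps}
\Big(\int(\det\Sigma)^{1/l}\Big)^{l\eps}\\
&\le\Big(\int\kappa_y^{1/(k+1)}\Big)^{(k+1)\eps}
\Big(\det\int\Sigma\Big)^{\eps}.\nonumber
\end{align}
By Theorem~\ref{affiso} and (\ref{sigma}), the last expression is at
most $k\omega_kr^{(k-1)(1-\eps)}\det(-D^2r)^\eps$. This proves
(\ref{rform}).

Under the additional hypotheses, for almost every $y$ equality holds in
Theorem~\ref{affiso}, in (\ref{holder}), and in (\ref{sigma}) for every
$e$. So almost all slices are ellipsoids, and by continuity all of them
are:
\[
L_y=c(y)+r(y)Q(y)B^k,
\]
with $Q(y)$ symmetric, positive definite and of determinant $1$. For
every $u$ the function $r(y)|Q(y)u|=\frac12(h(y,u)+h(y,-u))$ is
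concave. Therefore $Q$ is locally Lipschitz.

Write $r_\pm,Q_\pm$ for the values at $y\pm\de e$. The body $M_\de$
contains a translate of $\frac12(r_+Q_++r_-Q_-)B^k$. As the Hessian of
$\log\det$ is negative definite, there is $a=a(y)>0$ such that for
small $\de$
\[
|M_\de|\ge\omega_k\bar r_\de^{\,k}\,\big(1+a\|Q_+-Q_-\|^2\big).
\]
Equality in (\ref{sigma}) now forces $Q_+-Q_-=o(\de)$. Thus the
derivative of $Q$ vanishes almost everywhere, and $Q$ is constant.

To see that $c$ is affine we may apply $Q^{-1}$ to the first factor,
and assume that $Q$ is the identity. Then
$h(y,u)=r(y)+\langle c(y),u\rangle$ is concave in $y$ for every unit
vector $u$. So the distributional Hessian of $\langle c,u\rangle$ lies
between those of $r$ and $-r$, and it is absolutely continuous. By
(\ref{hexp}), $\Sigma=-D^2r-D^2\langle c,u\rangle$. On the other hand,
equality in the second line of (\ref{holder}) means that $\Sigma$ is a
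scalar multiple of $\int\Sigma$ at almost every point of
$\partial L_y$. Equality in the first line means that $\det\Sigma$ is
constant there. So $\Sigma$ does not depend on $u$. Hence $D^2c=0$
almost everywhere, and $c$ is affine.
\end{proof}

Let $K$ be invariant and $L\subset K$. In case (R) the symmetral of $L$
is an invariant subset of $K$. In case (B) we get an invariant subset
by symmetrizing in one factor and then in the other. By
Lemma~\ref{slices}, {\sl every invariant convex body contains an
invariant maximizer.}

\section{Profiles}\label{profiles}

We describe an invariant convex body $L$ by a function of one variable.
In case (R), write $L=\{(x,t):|x|\le r(t)\}$, and set
\[
Z(t)=\g(d-1)\log r(t),\qquad I=\R,\qquad m(v)=\frac{v^2}{\g(d-1)}.
\]
Then $-r''=r\,(-Z''-m(Z'))/(\g(d-1))$. So concavity of $r$ means that
\begin{equation}\label{convex}
Z\mbox{ is concave, and }-Z''\ge m(Z')\mbox{ almost everywhere.}
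\end{equation}
Since $(d-2)(1-\eps)+\eps=\g(d-1)$, formula (\ref{rform}) takes the
form
\begin{equation}\label{zform}
\Om(L)=\int e^{Z}\,w(Z')\,\big(-Z''-m(Z')\big)^{\eps}\,dt,
\end{equation}
where $w$ is a positive constant.

In case (B), the boundary points of $L$ with $r=|x|>0$ and $s=|y|>0$
give a convex curve in the $(r,s)$ quadrant. Along this curve we set
\[
t=\log(r/s),\qquad Z=\g\log(r^ps^q),
\]
and regard $Z$ as a function of $t\in\R$. Let
$\rho=-dr/ds\in[0,\infty]$ and $\theta=r/(r+\rho s)$. Then
\begin{equation}\label{theta}
\frac{d\log r}{dt}=1-\theta,\quad\frac{d\log s}{dt}=-\theta,\quad
Z'=\g(p-\theta d),\quad\rho=e^t\,\frac{1-\theta}{\theta}.
\end{equation}
The curve is convex exactly when $\rho$ is nonincreasing in $t$, that
is, when $\theta$ is nondecreasing and $\theta'\ge\theta(1-\theta)$
almost everywhere. This is (\ref{convex}) again, with
\[
I=(-\g q,\g p),\qquad m(v)=\frac{(\g p-v)(v+\g q)}{\g d},
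\]
and with $Z'$ taking values in the closure of $I$. The integral in
(\ref{rform}) is a constant multiple of
\[
\int r^{(p-1)(1-\eps)}s^{(q-1)(1-\eps)}\rho^{(q-1)\eps}
\Big(\frac{d\rho}{ds}\Big)^{\eps}ds,
\]
and by (\ref{theta}) this equals
\[
\int (r^ps^q)^{\g}\,\theta^{(p-1)\eps}(1-\theta)^{(q-1)\eps}
\big(\theta'-\theta(1-\theta)\big)^{\eps}dt.
\]
So (\ref{zform}) holds too, where now $w(v)$ is a constant multiple of
$(\g p-v)^{(p-1)\eps}(v+\g q)^{(q-1)\eps}$.

From here on the two cases can be treated together. The {\sl profile}
of $L$ is the convex function
\[
f_L(v)=\sup_t\,\big(Z(t)-vt\big),\qquad v\in I.
\]
Let $\cP$ be the set of convex functions $f:I\to\R$ whose second
derivative, as a measure, is at most $dv/m(v)$ on the set where $m>0$.
Clearly $\cP$ is convex. For $f\in\cP$ the measure $f''$ is absolutely
continuous, except that in case (R) it may have an atom at $0$. Write
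$\tau$ for its density, so that $0\le m\tau\le1$, and define
\[
\zeta(v)=f(v)-vf'(v)=f(0)-\int_0^v\xi\,\tau(\xi)\,d\xi,
\]
\[
F(v,\tau)=w(v)\,\tau^{1-\eps}\big(1-m(v)\tau\big)^{\eps}.
\]

\begin{lemma}\label{dictionary}
The profiles are exactly the members of $\cP$, if in case (R) flat
discs are admitted as bodies with $\Om=0$. Further, $L\subset L'$ if
and only if $f_L\le f_{L'}$. The body with profile $f$ has affine
surface area
\begin{equation}\label{fform}
\Om(f):=\int_I e^{\zeta(v)}F(v,\tau(v))\,dv.
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof}]
We recover $Z$ as $Z(t)=\inf_{v\in I}(f(v)+vt)$. Both transforms
preserve order, which gives the second statement.

The monotone relations $v=Z'(t)$ and $t=-f'(v)$ are inverse to each
other. So (\ref{convex}) says that $|dt|\le|dv|/m(v)$ where $m>0$, that
is, $f\in\cP$. The convex set obtained from any $f\in\cP$ is bounded.
In case (R) this is because $Z\le f(0)$ and $1/m$ is integrable at
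$\pm\infty$. In case (B) the curve has a supporting line with
$0<\rho<\infty$, namely the one belonging to $v=0$.

Only the points with $0<-Z''(t)<\infty$ contribute to (\ref{zform}).
They correspond to the points with $0<\tau(v)<\infty$, and there
$Z=\zeta$, $-Z''=1/\tau$ and $|dt|=\tau|dv|$. This turns (\ref{zform})
into (\ref{fform}).
\end{proof}

For $v\neq0$ the function $F$ is strictly concave in $\tau\in[0,1/m]$.
It vanishes at both endpoints, and its derivative is
\begin{equation}\label{Ftau}
F_\tau=w\,\tau^{-\eps}(1-m\tau)^{\eps-1}(1-\eps-m\tau).
\end{equation}
This is $+\infty$ at $\tau=0$ and $-\infty$ at $\tau=1/m$. Both $\tau$
and $\zeta$ depend linearly on $f$. So the only obstacle to concavity
in (\ref{fform}) is the weight $e^\zeta$.

\section{First variation}\label{variation}

In this section $K$ is an invariant convex body, $f$ is the profile of
an invariant maximizer in $K$, and $\Om^*=\Om^*(K)=\Om(f)$. For
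$v\in I\setminus\{0\}$ let
\[
W=e^\zeta F(v,\tau),\qquad N=e^\zeta F_\tau(v,\tau).
\]
Let $G(v)$ be the integral of $W$ over $I\cap(v,\infty)$ if $v>0$, and
over $I\cap(-\infty,v)$ if $v<0$. The function that controls the first
variation is
\[
\Phi=N-|v|\,G.
\]
We use the convention $0\cdot\infty=0$. As $F$ is concave and
$F(v,0)=0$,
\begin{equation}\label{phitau}
\Phi\tau\le N\tau\le W.
\end{equation}

\begin{lemma}\label{deriv}
Suppose that $f+\eta\in\cP$, and that $\eta''$ has compact support in
$I$. Let $\sigma$ be the density of $\eta''$. Then
\[
\lim_{\la\downarrow0}\frac{\Om(f+\la\eta)-\Om(f)}{\la}
=\Om^*\,\eta(0)+\int_I\Phi\sigma\ \in(-\infty,\infty].
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
The function $z(v)=\eta(0)-\int_0^v\xi\sigma(\xi)\,d\xi$ is bounded.
The quotient in question is
\[
\int_IW\,\frac{e^{\la z}-1}{\la}
+\int_Ie^{\zeta+\la z}\,\frac{F(v,\tau+\la\sigma)-F(v,\tau)}{\la}.
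\]
The first term tends to $\int Wz$, which is
$\Om^*\eta(0)-\int|v|G\sigma$ by Fubini's theorem. The difference
quotient in the second term is at least $-F(v,\tau)$ for $\la\le1$, and
it increases to $F_\tau\sigma$ as $\la\downarrow0$. Since
$e^{\la z}\to1$ uniformly, the second term tends to $\int N\sigma$ by
monotone convergence.
\end{proof}

The next lemma uses only variations with $\eta\le0$. These shrink the
maximizer, so the shape of $K$ plays no role in it.

\begin{lemma}\label{monotone}
After a change on a set of measure zero, the following hold.
\begin{itemize}
\item[(i)] $\Phi$ is nonnegative and bounded, and on each side of $0$
it is a nonincreasing function of $|v|$.
\item[(ii)] $\tau>0$ and $m\tau\le1-\eps$.
\item[(iii)] $f''$ has no atom.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
Below, $A$ and $B$ denote compact subsets of $I\setminus\{0\}$ of
positive measure. First let $\eta$ vanish near $0$ and satisfy
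$\eta''=-\tau\one_A$. Then $\eta\le0$ and $f+\eta\in\cP$, so
$\int_A\Phi\tau\ge0$ by Lemma~\ref{deriv}. Therefore $\Phi\ge0$ almost
everywhere on $\{\tau>0\}$, while $\Phi=+\infty$ on $\{\tau=0\}$. It
follows that $N\ge0$, and (\ref{Ftau}) gives $m\tau\le1-\eps$.

Next assume that $\int_A\tau>0$, and let
\[
\eta''=\frac{\one_B}{|B|}-\frac{\tau\one_A}{\int_A\tau}.
\]
This has integral zero, so we can choose $\eta$ to be constant to the
left of $A\cup B$ and constant to the right of it. Then $|\eta'|\le1$.
We normalize by $\max\eta=0$. Since $m\tau\le1-\eps$, we have
$f+\la\eta\in\cP$ for small $\la>0$, and Lemma~\ref{deriv} shows that
\begin{equation}\label{AB}
\frac1{|B|}\int_B\Phi\le\frac{\int_A\Phi\tau}{\int_A\tau}+\Om^*|\eta(0)|.
\end{equation}
A set $A$ with $\int_A\tau>0$ exists, because $\Om^*>0$. Fix one, and
note that $|\eta(0)|$ is at most the diameter of $A\cup B$. By
(\ref{phitau}) and (\ref{AB}), $\Phi$ is essentially bounded on every
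compact subinterval of $I$. In particular $\tau>0$ almost everywhere,
which completes the proof of (ii).

Now every $A$ is admissible in (\ref{AB}). If $A$ lies between $0$ and
$B$, then $\eta$ is monotone and takes its maximum at $0$. So the last
term of (\ref{AB}) vanishes. Hence for every positive $b\in I$ the
essential supremum of $\Phi$ beyond $b$ is at most its essential
infimum on $(0,b)$, and similarly on the negative side. This proves
(i).

Finally, suppose that we are in case (R) and $f''$ has an atom at $0$.
Then in the definition of $\eta''$ we may replace
$\tau\one_A/\int_A\tau$ by the unit mass at $0$. Taking $B$ on one side
of $0$ we have $\eta(0)=0$, and Lemma~\ref{deriv} gives
$\int_B\Phi\le0$. So $\Phi=0$ and $N\le\Om^*|v|$ almost everywhere. By
(\ref{Ftau}), for almost all small $|v|$ either $m\tau\ge1/2$ or
$\tau^{-\eps}=O(|v|)$. In both cases $\tau\ge av^{-2}$ with a constant
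$a>0$. This is impossible, since $\tau$ is locally integrable.
\end{proof}

For an arbitrary $f_1\in\cP$, with density $\tau_1$, define
\[
\La(f_1)=f_1(0)-f(0)+\frac1{\Om^*}\int_I\Phi\,(\tau_1-\tau).
\]
Here $\Phi\tau_1\ge0$, and $\Phi\tau$ is integrable by (\ref{phitau}).
So $\La$ is an affine functional on $\cP$ with values in
$(-\infty,\infty]$.

\begin{lemma}\label{obstacle}
If $f_1\in\cP$ and $f_1\le f_K$, then $\La(f_1)\le0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $J\subset I$ be a compact interval with $0$ in its interior. Let
$f^J$ and $f_1^J$ agree with $f$ and $f_1$ on $J$, and continue along
their tangent lines outside $J$. Put $\eta=f_1^J-f^J$. Then
$f+\eta\in\cP$, and Lemma~\ref{deriv} applies to $\eta$.

The function $\tilde f=(1-\la)f+\la f_1^J$ belongs to $\cP$, and
$\tilde f\le f_K$ because $f_1^J\le f_1$. It coincides with
$f+\la\eta$ on $J$. Outside $J$ its density is $(1-\la)\tau$ in place
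of $\tau$, so its weight $e^\zeta$ is at least that of $f+\la\eta$.
Also, $F(v,(1-\la)\tau)\ge(1-\la)F(v,\tau)$. With $z$ as in the proof
of Lemma~\ref{deriv}, we obtain
\[
\Om(f)\ge\Om(\tilde f)\ge\Om(f+\la\eta)-\la\int_{I\setminus J}e^{\la z}W.
\]
Subtract $\Om(f)$, divide by $\la$ and let $\la\downarrow0$:
\[
\Om^*\big(f_1(0)-f(0)\big)+\int_J\Phi\,(\tau_1-\tau)\le\int_{I\setminus J}W.
\]
The lemma follows by letting $J$ increase to $I$.
\end{proof}

\section{The main inequality}\label{mainineq}

We keep the notation of the previous section. The body with profile
$f_1$ in the following theorem is not required to lie in $K$.

\begin{theorem}\label{main}
For every $f_1\in\cP$,
\[
\Om(f_1)\le\Om^*\,e^{\La(f_1)}.
\]
If equality holds, then $\tau_1=\tau$ almost everywhere.
\end{theorem}

\begin{proof}[{\bf Proof}]
We may assume that $\La(f_1)$ is finite. Let $\sigma=\tau_1-\tau$,
$z_0=f_1(0)-f(0)$ and
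\[
z(v)=z_0-\int_0^v\xi\sigma(\xi)\,d\xi,
\]
so that the weight belonging to $f_1$ in (\ref{fform}) is
$e^{\zeta+z}$. By strict concavity, the function
\[
\Delta=F(v,\tau)+F_\tau(v,\tau)\,\sigma-F(v,\tau_1)
\]
is nonnegative, and it vanishes only where $\sigma=0$. For $v>0$ we
have $G'=-W$ and $z'=-v\sigma$, and therefore
\begin{equation}\label{exact}
e^{\zeta+z}\big(F(v,\tau_1)+\Delta\big)=e^z(W+N\sigma)
=-(e^zG)'+e^z\Phi\sigma.
\end{equation}

We claim that replacing $e^z$ by $e^{z_0}$ in the last term cannot
decrease its integral over $(0,b)$, for any positive $b\in I$.
Consider
\[
E=e^z-e^{z_0}(1+z-z_0).
\]
Then $E\ge0$, $E(0)=0$ and $E'=-(e^z-e^{z_0})\,v\sigma$. By
Lemma~\ref{monotone}, $\Phi(v)/v$ is nonnegative and nonincreasing. So
for $a>0$ the part of $(0,b)$ where it exceeds $a$ is an interval with
endpoints $0$ and $b_a$, say. Hence
\begin{equation}\label{layer}
\int_0^b(e^z-e^{z_0})\Phi\sigma=-\int_0^b\frac{\Phi(v)}{v}E'(v)\,dv
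=-\int_0^\infty E(b_a)\,da\le0.
\end{equation}
Fubini's theorem applies here, as $\Phi$ and $z$ are bounded on $(0,b)$
and $\sigma$ is integrable there. This proves the claim.

Integrate (\ref{exact}) over $(0,b)$, and use (\ref{layer}) and
$G(b)\ge0$:
\[
\int_0^be^{\zeta+z}\big(F(v,\tau_1)+\Delta\big)
\le e^{z_0}\Big(G(0+)+\int_0^b\Phi\sigma\Big).
\]
The substitution $v\mapsto-v$ gives the corresponding estimate on the
negative side. We add the two, exhaust $I$, and note that
$G(0+)+G(0-)=\Om^*$. The result is
\[
\Om(f_1)+\int_Ie^{\zeta+z}\Delta
\le\Om^*e^{z_0}\big(1+\La(f_1)-z_0\big)\le\Om^*e^{\La(f_1)},
\]
where the last step is the inequality $1+x\le e^x$. Both statements
follow.
\end{proof}

\begin{proof}[{\bf Proof} {\rm of Theorem~\ref{bm}}]
Assume $0<\la<1$, and let $K$ be the body with profile
$(1-\la)f_{K_0}+\la f_{K_1}$. In the $(t,Z)$ plane, the region of $K$
is the closure of the corresponding Minkowski combination of the
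regions of $K_0$ and $K_1$. In the original coordinates this means
taking geometric means of the radii, and in case (R) arithmetic means
of the heights. So the inequality between the two means shows that
\[
K\subset(1-\la)K_0+\la K_1.
\]
Let $\La$ be the functional belonging to an invariant maximizer in $K$,
and let $f_i$ be the profile of an invariant maximizer in $K_i$,
$i=0,1$. By Lemma~\ref{obstacle},
\[
(1-\la)\La(f_0)+\la\La(f_1)=\La\big((1-\la)f_0+\la f_1\big)\le0.
\]
Applying Theorem~\ref{main} to $f_0$ and to $f_1$ gives
\begin{equation}\label{logbm}
\Om^*(K_0)^{1-\la}\,\Om^*(K_1)^{\la}\le\Om^*(K)
\le\Om^*\big((1-\la)K_0+\la K_1\big).
\end{equation}
Now $(\Om^*)^\beta$ is homogeneous of degree one. Put
$a_i=\Om^*(K_i)^\beta$ and $a=(1-\la)a_0+\la a_1$. The theorem follows
from (\ref{logbm}), used for the bodies $K_0/a_0$ and $K_1/a_1$ with
$\la a_1/a$ in place of $\la$.
\end{proof}

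\section{Uniqueness}\label{uniq}

Let $K$ be an invariant convex body. We deal with its invariant subsets
first.

\begin{lemma}\label{invunique}
There is exactly one invariant maximizer in $K$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $L$ and $L_1$ be invariant maximizers, with profiles $f$ and $f_1$.
By Theorem~\ref{main} and Lemma~\ref{obstacle},
\[
\Om^*=\Om(f_1)\le\Om^*e^{\La(f_1)}\le\Om^*.
\]
So $\tau_1=\tau$ almost everywhere and $\La(f_1)=0$, whence
$f_1(0)=f(0)$. By Lemma~\ref{monotone} neither second derivative has an
atom. Therefore $f_1(v)=f(v)-av$ for some real $a$, that is,
$Z_1(t)=Z(t-a)$.

In case (R), the function $\max\{f,f_1\}$ belongs to $\cP$ and is at
most $f_K$. It has the same $\tau$ and $\zeta$ as $f$, so it is the
profile of a maximizer. Its second derivative has mass $|a|$ at $0$,
and Lemma~\ref{monotone} gives $a=0$.

In case (B), $L_1$ is the image of $L$ under the map
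$(x,y)\mapsto(e^{aq/d}x,e^{-ap/d}y)$, and $a=0$ by
Lemma~\ref{average}.
\end{proof}

Call this maximizer $L_0$. We return to the notation of
Section~\ref{symm}, with $(k,l)=(d-1,1)$ in case (R) and $(k,l)=(p,q)$
in case (B). Thus $L_0$ is given by $|x|\le r(y)$ over $U$, which is an
interval or a ball. The next lemma verifies the hypotheses for the
equality case of Lemma~\ref{slices}.

\begin{lemma}\label{regular}
The function $r$ is continuously differentiable on $U$, its
distributional Hessian is absolutely continuous, and $\det(-D^2r)>0$
almost everywhere.
\end{lemma}

\begin{proof}[{\bf Proof}]
Since $r$ is concave and positive, there is a strictly concave
quadratic polynomial $P$ with $0<P\le r$ on $U$. The function
$(1-\de)r+\de P$ defines a convex subset of $L_0$. Its integrand in
(\ref{rform}) is at least $(1-\de)^d$ times that of $r$. If
$\det(-D^2r)=0$ on a set of positive measure, then on that set it gains
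at least $a\de^{l\eps}$, with $a>0$ independent of $\de\le1/2$. As
$l\eps<1$, this contradicts maximality for small $\de$. So the last
statement holds.

By Lemma~\ref{monotone}, the function $t=-f'(v)$ is locally absolutely
continuous, and its derivative $-\tau$ is negative almost everywhere.
Hence its inverse, $Z'$, is locally absolutely continuous on the open
interval $-f'(I)$. In case (R) this interval is $U$, and we are done.

In case (B), $r$ is a function of $s=|y|\in[0,s_0)$. By the first
paragraph $\rho=-dr/ds$ is positive on $(0,s_0)$, and it is finite
there. So the corresponding values of $t$ belong to $-f'(I)$. By
(\ref{theta}), $\rho$ is locally absolutely continuous on $(0,s_0)$,
and
\[
\frac{d\log\rho}{dt}=1-\frac1{m\tau}\le-\eps .
\]
As $s\to0$ we have $t\to\infty$, so $\rho\to0$. Therefore $r$ is
continuously differentiable on $U$. Its Hessian is absolutely
continuous away from the origin, and it has no mass at the origin
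because the gradient is continuous.
\end{proof}

\begin{lemma}\label{rigid}
If $L$ is a maximizer in $K$ and $SL=L_0$, then $L=L_0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
By Lemmas~\ref{slices} and \ref{regular}, $L$ is the image of $L_0$
under a map $(x,y)\mapsto(Qx+c(y),y)$. Lemma~\ref{average} shows that
$Q$ is the identity. The slice $K_y$ is a ball centred at the origin,
of radius $r_K(y)$, say. It contains $L_y$, so $r_K\ge r+|c|$ on $U$.

Suppose that the affine map $c$ is not identically zero. Then there are
$a>0$ and a point $y_0$ in the closure of $U$ such that
\[
r_K(y)\ge r(y)+a|y-y_0|\qquad\mbox{for all }y\in U.
\]
In case (R) this is clear, as $y$ is a real variable. In case (B) it
holds with $y_0=0$, because $r_K-r$ depends on $|y|$ only.

We claim that $r+\ell\le r_K$ for some affine function $\ell$ that is
positive on $U$. If $y_0$ is an endpoint of the interval $U$, take
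$\ell(y)=a|y-y_0|$. Otherwise $y_0\in U$. Since $r_K$ is concave and
$r$ is differentiable at $y_0$, for small $e\neq0$ we have
\[
r_K(y_0)\ge\tfrac12\big(r_K(y_0+e)+r_K(y_0-e)\big)
\ge r(y_0)+a|e|+o(|e|)>r(y_0).
\]
So $r_K-r$ has a positive lower bound on $U$, and a constant $\ell$
will do.

The concave function $r+\ell$ defines a convex subset of $K$. By
(\ref{rform}) its affine surface area is larger than $\Om(L_0)$. This
contradiction shows that $c=0$.
\end{proof}

\begin{proof}[{\bf Proof} {\rm of Theorem~\ref{unique}}]
Let $L$ be any maximizer in $K$. By Lemma~\ref{slices} its symmetrals
are maximizers as well. In case (R), $SL$ is invariant. So $SL=L_0$ by
Lemma~\ref{invunique}, and $L=L_0$ by Lemma~\ref{rigid}.

In case (B), let $S'$ denote symmetrization in the second factor.
Lemma~\ref{rigid} holds for $S'$ too, as the roles of $p$ and $q$ can
be exchanged. The body $S'SL$ is an invariant maximizer, so it is
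$L_0$. Two applications of Lemma~\ref{rigid} give first $SL=L_0$, and
then $L=L_0$.
\end{proof}

\noindent{\bf Remark.} We have not settled B\'ar\'any's problem for
arbitrary convex bodies, and in particular cubes and simplices are not
covered. Lemma~\ref{slices} works for every splitting of $\R^d$, but
with less symmetry the profile is a function of several variables. Then
$\tau^{1-\eps}$ is replaced by $(\det D^2f)^{1-\eps}$, which is not
concave in $f$, and the inequality $\Delta\ge0$ in the proof of
Theorem~\ref{main} is lost.

\end{document}
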